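\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\loc{{\rm loc}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\osc}{osc}

\numberwithin{equation}{section}

\begin{document}

\title{An Energy Proof of the $L^\infty$ Resolvent Estimates\\
for the Stokes Operator in Nonsmooth Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Geng and Shen on the Stokes resolvent in spaces of
bounded solenoidal functions, for bounded $C^1$ domains in $\R^d$ and bounded Lipschitz domains in $\R^2$.
The same proof gives Shen's extension to Lipschitz domains in $\R^3$, and it applies to exterior domains.
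The main step is a resolvent estimate in a uniformly local $L^2$ norm, valid in Lipschitz domains of every
dimension. It is obtained from explicit test functions and the scalar De Giorgi--Nash theorem.
No $L^q$ resolvent estimate with $q\neq 2$ is used, and no boundary values of the pressure or of the velocity gradient appear.

\medskip

\noindent{\it MR (2020) Subject Classification}: 35Q30.
\end{abstract}

\section{Introduction}

Let $\Omega$ be a bounded Lipschitz domain in $\R^d$, $d\ge 2$. We are concerned with the Stokes resolvent problem
\begin{equation}\label{eq-0}
\left\{
\begin{aligned}
-\Delta u+\nabla p+\lambda u&=F &\quad&\text{in }\Omega,\\
\dv (u)&=0 &\quad&\text{in }\Omega,\\
u&=0 &\quad&\text{on }\partial\Omega,
\end{aligned}
\right.
\end{equation}
with $\lambda$ in the sector $\Sigma_\theta=\{z\in\C\setminus\{0\}: |\arg z|<\pi-\theta\}$, $0<\theta<\pi/2$.
Each $F\in L^2(\Omega;\C^d)$ determines a weak solution $(u,p)\in W^{1,2}_0(\Omega;\C^d)\times L^2(\Omega;\C)$,
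unique up to a constant in $p$. For $2\le q\le\infty$, let
$$
L^q_\sigma(\Omega)=\Big\{F\in L^q(\Omega;\C^d):\ \int_\Omega F\cdot\nabla\xi=0\ \text{ for all }\xi\in C_0^\infty(\R^d)\Big\}
$$
be the space of $L^q$ fields with zero divergence and zero normal component.
A bound for $\lambda u$ in $L^\infty$ with $F\in L^\infty_\sigma(\Omega)$ expresses the analyticity of the Stokes semigroup on bounded functions.

For smooth domains this analyticity is due to K. Abe and Y. Giga \cite{AG-2013,AG-2014}, and the resolvent
estimate was then proved directly by K. Abe, Y. Giga, and M. Hieber \cite{AGH-2015}.
J. Geng and Z. Shen \cite{GS} reached $C^1$ domains in all dimensions and Lipschitz domains in the plane.
Z. Shen \cite{Shen-2026} has since refined their method to cover Lipschitz domains in $\R^3$.
See also \cite{BG} for a Besov space theory that includes $L^\infty$ results in $C^{1,\alpha}$ domains.
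Our purpose is to give a simpler proof of the following theorem. It consists of \cite[Theorem 1.1]{GS} and,
for Lipschitz domains in $\R^3$, the endpoint case of \cite[Theorem 1.1]{Shen-2026}.

\begin{thm}\label{main-1}
Suppose that $\Omega\subset\R^d$, $d\ge2$, is a bounded domain which is either $C^1$, or Lipschitz with $d\le 3$.
If $\lambda\in\Sigma_\theta$ and $F\in L^\infty_\sigma(\Omega)$, then the weak solution of \eqref{eq-0} obeys
\begin{equation}\label{est-0}
(1+|\lambda|)\|u\|_{L^\infty(\Omega)}\le C\|F\|_{L^\infty(\Omega)}.
\end{equation}
If in addition $\Omega$ is $C^{1,\alpha}$ for some $\alpha>0$, then
\begin{equation}\label{est-1}
(1+|\lambda|)^{1/2}\|\nabla u\|_{L^\infty(\Omega)}\le C\|F\|_{L^\infty(\Omega)}.
\end{equation}
Here $C=C(d,\theta,\Omega)$.
\end{thm}

The proofs in \cite{GS,Shen-2026} localize an $L^q$ resolvent estimate with $q>d$, which is itself a substantial result
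\cite{GS-C1,Shen-2012}. The localization produces integrals of $\nabla u$ and $p$ over $\partial\Omega$.
These are handled by nontangential maximal function estimates for the Laplacian and for the Stokes system \cite{FKV},
bounds for Green and Neumann functions, and approximation of both $\Omega$ and $F$.
We avoid all of these tools by treating the parameter $\lambda$ in $L^2$.
Write $D(x,r)=B(x,r)\cap\Omega$ and
$$
\|f\|_{2,r}=\sup_{x\in\Omega}\, r^{-d/2}\|f\|_{L^2(D(x,r))},\qquad
[p]_{2,r}=\sup_{x\in\Omega}\,\inf_{\beta\in\C}\, r^{-d/2}\|p-\beta\|_{L^2(D(x,r))}.
$$

\begin{thm}\label{main-2}
Suppose that $\Omega$ is a bounded Lipschitz domain in $\R^d$, $d\ge2$. Let $\lambda\in\Sigma_\theta$ and $t=(1+|\lambda|)^{-1/2}$.
If $F\in L^2_\sigma(\Omega)$, then the weak solution of \eqref{eq-0} obeys
\begin{equation}\label{est-2}
t^{-1}\|u\|_{2,t}+\|\nabla u\|_{2,t}+[p]_{2,t}\le Ct\|F\|_{2,t},
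\end{equation}
with $C=C(d,\theta,\Omega)$.
\end{thm}

The argument has three steps. Throughout the paper we put
\begin{equation}\label{E}
t=(1+|\lambda|)^{-1/2},\qquad E=|\nabla u|+t^{-1}|u|+t|F|,
\end{equation}
so that $t\le 1$ and $|F-\lambda u|\le t^{-1}E$.

\medskip

Step 1. Testing \eqref{eq-0} with a cut-off of $\overline u$ gives, for large $|\lambda|$,
\begin{equation}\label{step-1}
\|E\|_{2,r}\le Ct\|F\|_{2,r}+C\,\frac tr\,\big\{\|E\|_{2,r}+[p]_{2,r}\big\}.
\end{equation}
See Lemma \ref{lemma-V1}.

\medskip

Step 2. We test \eqref{eq-0} with the gradient of the solution of a Neumann problem, cut off at distance $t$ from $\partial\Omega$.
Since $u$ and $F$ are solenoidal, they contribute only through a boundary layer of width comparable to $t$. This leads to
\begin{equation}\label{step-2}
[p]_{2,r}\le C\Big(\frac rt\Big)^{1/2}\|E\|_{2,r}
\end{equation}
for small $r\ge t$. See Sections \ref{section-N} and \ref{section-P}.

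\medskip

Step 3. The gain $t/r$ in \eqref{step-1} beats the loss $(r/t)^{1/2}$ in \eqref{step-2}.
Taking for $r$ a large multiple of $t$ proves Theorem \ref{main-2}.
On balls of radius $t$ the term $\lambda u$ is of lower order, so classical regularity for the stationary Stokes system
turns \eqref{est-2} into Theorem \ref{main-1}. Only this last implication needs more than a Lipschitz boundary.
See Lemma \ref{lemma-V2} and Section \ref{section-M1}.

\begin{remark}
Several ideas are borrowed. Localizing at a large multiple of $|\lambda|^{-1/2}$ and absorbing the errors is the
Masuda--Stewart method, adapted to the Stokes system in \cite{AGH-2015}.
That the pressure is governed by the vorticity at the boundary, through a Neumann problem, goes back to \cite{AG-2013}.
From \cite{GS} we take the idea of estimating the mean oscillation of $p$ only above the scale $|\lambda|^{-1/2}$,
by duality and the H\"older continuity of Neumann solutions.
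Lemma \ref{lemma-N2} is a weighted instance of G. Savar\'e's translation method \cite{Savare}, and the cut-off in Step 2 is
in the spirit of T. Kato's boundary layer \cite{Kato}.
Uniformly local energy estimates are familiar from \cite{LR}. For the Stokes resolvent, uniformly local bounds
in the half-space were derived from explicit kernels in \cite{MMP}, and a nonlocal Caccioppoli inequality in $\R^d$ was proved in \cite{Tolksdorf}.
What we add is the layer estimate \eqref{step-2}, whose right-hand side is the very norm that the energy inequality controls.
\end{remark}

\begin{remark}
The case of Lipschitz domains in $\R^3$ does not conflict with P. Deuring's example \cite{Deuring}.
As explained in \cite{Shen-2026}, that example reflects the unboundedness of the Helmholtz projection,
whereas our data are solenoidal.
\end{remark}

The method also recovers the result of \cite{GS} for exterior domains, that is, domains with bounded nonempty complement.

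\begin{thm}\label{main-3}
Suppose that $\Omega\subset\R^d$, $d\ge2$, is an exterior domain which is either $C^1$, or Lipschitz with $d\le3$.
There is $\lambda_0=\lambda_0(d,\theta,\Omega)$ such that, whenever $\lambda\in\Sigma_\theta$, $|\lambda|>\lambda_0$ and
$F\in L^\infty_\sigma(\Omega)$, problem \eqref{eq-0} has a solution
$u\in W^{1,2}_{\loc}(\overline\Omega;\C^d)\cap L^\infty(\Omega;\C^d)$, $p\in L^2_{\loc}(\overline\Omega;\C)$
for which $p$ has a finite limit at infinity. It is unique up to a constant in $p$.
It satisfies \eqref{est-0}, and also \eqref{est-1} if $\Omega$ is $C^{1,\alpha}$.
\end{thm}

It remains to fix some notation. Since $\Omega$ is Lipschitz, there are $M\ge0$ and $r_0\in(0,1]$ such that each $y\in\partial\Omega$
is the origin of an orthonormal coordinate system in which
\begin{equation}\label{coord}
D(0,4r_0)=\big\{(x',x_d)\in B(0,4r_0):\ x_d>\psi(x')\big\},\qquad \psi(0)=0,\quad\|\nabla\psi\|_\infty\le M.
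\end{equation}
Set $K=12(M+1)$, $r_1=r_0/K$, and $\Omega_r=\{x\in\Omega:\text{\rm dist}(x,\partial\Omega)<r\}$.
For $r\le r_1$ the cylinder
\begin{equation}\label{Z}
Z(y,r)=\big\{|x'|<3r,\ \psi(x')<x_d<9(M+1)r\big\}
\end{equation}
is star-shaped with respect to a ball of radius $r$, and $D(y,3r)\subset Z(y,r)\subset D(y,Kr)$.
For $N\ge1$, inclusion and covering of balls give
\begin{equation}\label{scales}
N^{-d/2}\|f\|_{2,r}\le\|f\|_{2,Nr}\le C_d\|f\|_{2,r},\qquad [p]_{2,r}\le N^{d/2}[p]_{2,Nr}.
\end{equation}
Dot products are bilinear, and repeated indices are summed. The weak form of \eqref{eq-0} is
\begin{equation}\label{weak}
\int_\Omega\partial_ku_i\,\partial_kz_i+\int_\Omega(\lambda u-F)\cdot z=\int_\Omega(p-\beta)\dv(z)
\qquad\text{for } z\in W^{1,2}_0(\Omega;\C^d),\ \beta\in\C.
\end{equation}
Constants $C$ and $c$ depend at most on $d$, $\theta$ and $\Omega$. The domain is bounded except in Section \ref{section-M2}.
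The four classical results that we quote are stated in the appendix; none of them involves $\lambda$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Estimates for the velocity}\label{section-V}

In this section $(u,p)$ is a weak solution of \eqref{eq-0}, and $F$ need not be solenoidal.

\begin{lemma}\label{lemma-V1}
If $t\le1/2$, then \eqref{step-1} holds for every $r>0$.
\end{lemma}

\begin{proof}
Given $x_0\in\Omega$, take $\varphi\in C_0^\infty(B(x_0,r))$ with $0\le\varphi\le1$, $|\nabla\varphi|\le C/r$, and $\varphi=1$ on $B(x_0,r/2)$.
The choice $z=\varphi\overline u$ in \eqref{weak} yields
\begin{equation}\label{V1-1}
\int_\Omega\varphi\big(|\nabla u|^2+\lambda|u|^2\big)
=\int_\Omega\big\{\varphi F-(\nabla\varphi\cdot\nabla)u+(p-\beta)\nabla\varphi\big\}\cdot\overline u.
\end{equation}
For $A,B\ge0$ we have $|A+\lambda B|\ge c(A+t^{-2}B)$, because $\lambda\in\Sigma_\theta$ and $|\lambda|\ge t^{-2}/2$.
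Since $|u|\le tE$ and $t^2|F|^2\le t|F|E$, it follows that
$$
\int_{D(x_0,r/2)}E^2\le Ct\int_{D(x_0,r)}\big\{|F|+r^{-1}E+r^{-1}|p-\beta|\big\}E.
$$
Apply the Cauchy--Schwarz inequality, minimize in $\beta$, and take the supremum in $x_0$. By \eqref{scales},
$$
\|E\|_{2,r}^2\le C\|E\|^2_{2,r/2}\le Ct\big\{\|F\|_{2,r}+r^{-1}\|E\|_{2,r}+r^{-1}[p]_{2,r}\big\}\|E\|_{2,r}.
$$
As $E\in L^2(\Omega)$, the last factor is finite and may be cancelled.
\end{proof}

The second lemma is a routine consequence of the stationary theory.

\begin{lemma}\label{lemma-V2}
Let $\Omega$ be as in Theorem \ref{main-1} and $F\in L^\infty(\Omega;\C^d)$. Then
\begin{equation}\label{V2-0}
t^{-1}\|u\|_{L^\infty(\Omega)}\le C\big\{t^{-1}\|u\|_{2,t}+\|\nabla u\|_{2,t}+[p]_{2,t}+t\|F\|_{L^\infty(\Omega)}\big\}.
\end{equation}
\end{lemma}

\begin{proof}
Fix $x_0\in\Omega$ and $\beta\in\C$, and put $H=|\nabla u|+t^{-1}|u|+|p-\beta|+t\|F\|_{L^\infty(\Omega)}$.
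Let $q>d$ be the exponent in Theorem \ref{thm-A3}. Let $2<s\le q$ and $\frac1m=\frac1s+\frac1d$, so that $1<m<d$.
We claim that
\begin{equation}\label{V2-1}
\Big(\fint_{D(x_0,\tau/2)}H^s\Big)^{1/s}\le C_s\Big(\fint_{D(x_0,\tau)}H^m\Big)^{1/m}
\qquad\text{for }2^{-d}t\le\tau\le t.
\end{equation}
Take $\varphi\in C_0^\infty(B(x_0,\tau))$ with $\varphi=1$ on $B(x_0,\tau/2)$ and $|\nabla^k\varphi|\le Ct^{-k}$ for $k=0,1,2$.
The pair $v=\varphi u$, $\pi=\varphi(p-\beta)$ solves the stationary problem \eqref{stat} with
$$
f=\varphi(F-\lambda u)-2(\nabla\varphi\cdot\nabla)u-u\Delta\varphi+(p-\beta)\nabla\varphi,\qquad g=u\cdot\nabla\varphi.
$$
The function $|f|+|\nabla g|+|\pi|+t^{-1}|\nabla v|$ is at most $Ct^{-1}H$, and it vanishes outside $B(x_0,\tau)$.
Theorem \ref{thm-A3} and the Sobolev imbeddings $L^m\subset W^{-1,s}$ and $W^{1,m}_0\subset L^s$ in $\Omega$ therefore give
$$
\begin{aligned}
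\|\nabla v\|_{L^s}+\|\pi\|_{L^s}+t^{-1}\|v\|_{L^s}
&\le C_s\big\{\|f\|_{L^m}+\|\nabla g\|_{L^m}+\|\pi\|_{L^m}+t^{-1}\|\nabla v\|_{L^m}\big\}\\
&\le C_s\,t^{-1}\|H\|_{L^m(D(x_0,\tau))},
\end{aligned}
$$
where $\|\pi\|_{L^m}$ accounts for the mean of $\pi$. Both sets in \eqref{V2-1} have measure comparable to $t^d$,
and $\frac dm=\frac ds+1$, so the claim follows.

Now define $s_j$ by $\frac1{s_j}=\frac1q+\frac jd$, and let $J$ be the first index with $s_J\le2$. Then $1\le J\le d$.
Using \eqref{V2-1} successively with $m=s_J,\dots,s_1$, we get
$$
\Big(\fint_{D(x_0,2^{-J}t)}H^q\Big)^{1/q}\le C\Big(\fint_{D(x_0,t)}H^2\Big)^{1/2}.
$$
Extend $u$ by zero. By Morrey's inequality in the ball $B(x_0,2^{-J}t)$, the left-hand side is at least
$ct^{-1}\|u\|_{L^\infty(D(x_0,2^{-J}t))}$. Since $x_0$ and $\beta$ were arbitrary, \eqref{V2-0} is proved.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{A Neumann problem with localized data}\label{section-N}

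Fix $x_0\in\Omega$ and $0<r\le r_1$. Let $g$ be a real function on $\Omega$ with
\begin{equation}\label{g}
g=0\ \text{ outside }D(x_0,r),\qquad\int_\Omega g=0,\qquad\|g\|_{L^2(\Omega)}\le1.
\end{equation}
Let $\phi\in W^{1,2}(\Omega;\R)$ be a variational solution of $\Delta\phi=g$ with zero Neumann data:
\begin{equation}\label{NP}
\int_\Omega\nabla\phi\cdot\nabla\xi=-\int_\Omega g\,\xi\qquad\text{for all }\xi\in W^{1,2}(\Omega).
\end{equation}
We show that $\nabla\phi$ decays away from $x_0$ and does not concentrate near $\partial\Omega$.
Let $\gamma\in(0,1)$ be the De Giorgi--Nash exponent in Theorem \ref{thm-A2}, and define
\begin{equation}\label{rho}
a=d-1+\gamma,\qquad\rho(x)=1+r^{-1}\min\{|x-x_0|,r_0\}\quad\text{for }x\in\R^d.
\end{equation}
Then $1\le\rho\le2/r$ and $|\nabla\rho|\le1/r$. In particular, $\rho$ is comparable to a constant on any ball of radius $Cr$,
and $\rho\le2$ where $g\ne0$.

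\begin{lemma}\label{lemma-N1}
We have
\begin{equation}\label{N1-0}
\int_\Omega\rho^{a-1}|\nabla\phi|^2\le Cr^2.
\end{equation}
\end{lemma}

\begin{proof}
The set $D(x_0,r)$ is either a ball or a subset of some $Z(y,r)$. By \eqref{NP} with $\xi=\phi$ and Poincar\'e's inequality,
$$
\|\nabla\phi\|^2_{L^2(\Omega)}\le\inf_{\beta\in\R}\|\phi-\beta\|_{L^2(D(x_0,r))}\le Cr\|\nabla\phi\|_{L^2(\Omega)}.
$$
Thus $\|\nabla\phi\|_{L^2(\Omega)}\le Cr$.

Next let $r/c_0\le R\le r_0$, with $c_0$ as in Theorem \ref{thm-A2}. Let $f=\nabla\phi$ in $\Omega\setminus B(x_0,R)$ and $f=0$ in $D(x_0,R)$.
Denote by $\nabla w$ the orthogonal projection of $f$ in $L^2(\Omega;\R^d)$ onto the gradients of $W^{1,2}(\Omega)$ functions.
Then $\|\nabla w\|_{L^2}\le\|f\|_{L^2}$, and $w$ satisfies the hypothesis of Theorem \ref{thm-A2} in $B(x_0,R)$. By \eqref{NP} and \eqref{g},
$$
\|f\|_{L^2}^2=\int_\Omega\nabla w\cdot\nabla\phi=-\int_\Omega gw
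\le Cr^{d/2}\osc_{D(x_0,r)}w
\le Cr\Big(\frac rR\Big)^{\frac d2-1+\gamma}\|f\|_{L^2}.
$$
We deduce that
\begin{equation}\label{N1-1}
\int_{\Omega\cap\{\rho\ge k\}}|\nabla\phi|^2\le Cr^2k^{2-d-2\gamma}\qquad\text{for all }k\ge1.
\end{equation}
Indeed, put $R=(k-1)r$. If $R<r/c_0$, the global bound suffices. If $R>r_0$, the set $\{\rho\ge k\}$ is empty.
In the remaining case the integral equals $\|f\|_{L^2}^2$.
Multiplying \eqref{N1-1} by $k^{a-1}=k^{d-2+\gamma}$ and summing over $k=1,2,4,\dots$ gives \eqref{N1-0}.
\end{proof}

\begin{lemma}\label{lemma-N2}
If $0<t\le r$, then
\begin{equation}\label{N2-0}
\int_{\Omega_{3t}}\rho^{a}|\nabla\phi|^2\le Ctr.
\end{equation}
\end{lemma}

\begin{proof}
Since $3t\le r_0/4$, a fixed finite family of balls $B(y,r_0)$, $y\in\partial\Omega$, covers $\Omega_{3t}$.
We treat one of them, in the coordinates \eqref{coord}. Let $h=3(M+1)t\le r_0$, and split $D(0,4r_0)$ into
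$$
S=D(0,4r_0)\cap\{x_d\le\psi(x')+h\},\qquad T=D(0,4r_0)\cap\{x_d>\psi(x')+h\}.
$$
Then $\Omega_{3t}\cap B(0,r_0)\subset S$.
Choose $\zeta\in C_0^\infty(B(0,2r_0))$ with $\zeta\ge0$ and $\zeta=1$ on $B(0,r_0)$, and let $\omega=\zeta\rho^a$.
Because $\rho\le2/r$,
\begin{equation}\label{N2-1}
|\nabla\omega|\le Cr^{-1}\rho^{a-1}\quad\text{in }\R^d.
\end{equation}
For $x\in D(0,2r_0)$ the segment from $x$ to $x+he_d$ lies in $\Omega$, so we may set $\phi_h(x)=\phi(x+he_d)$.
A change of variables gives
$$
\int_S\omega|\nabla\phi|^2
=\int_{D(0,2r_0)}\omega\big(|\nabla\phi|^2-|\nabla\phi_h|^2\big)
+\int_T\big(\omega(x-he_d)-\omega(x)\big)|\nabla\phi|^2\,dx
=I_1+I_2.
$$
By \eqref{N2-1} and \eqref{N1-0}, $I_2\le Chr$.

For $I_1$ we use the inequality $|A|^2-|B|^2\le2A\cdot(A-B)$, and then \eqref{NP} with $\xi=\omega(\phi-\phi_h)$:
$$
\begin{aligned}
I_1&\le2\int_{D(0,2r_0)}\omega\nabla\phi\cdot\nabla(\phi-\phi_h)
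=-2\int_{D(0,2r_0)}(\omega g+\nabla\omega\cdot\nabla\phi)(\phi-\phi_h)\\
&\le C\Big(\int_\Omega\rho^{a-1}\big(g^2+r^{-2}|\nabla\phi|^2\big)\Big)^{1/2}
\Big(\int_{D(0,2r_0)}\rho^{a-1}|\phi-\phi_h|^2\Big)^{1/2}.
\end{aligned}
$$
The first factor is bounded by $C$, in view of \eqref{g} and \eqref{N1-0}. Since
$|\phi-\phi_h|^2(x)\le h\int_0^h|\nabla\phi(x+se_d)|^2\,ds$ and $h\le Cr$, the second is bounded by $Chr$, again by \eqref{N1-0}.
Hence $\int_S\omega|\nabla\phi|^2\le Chr\le Ctr$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Estimates for the pressure}\label{section-P}

Let $(u,p)$ be a weak solution of \eqref{eq-0}, with $t$ and $E$ given by \eqref{E}. We start with the usual bound at the scale $t$.

\begin{lemma}\label{lemma-P1}
If $t\le r_1$ and $y\in\partial\Omega$, there is $\beta\in\C$ with
$\|p-\beta\|_{L^2(D(y,3t))}\le C\|E\|_{L^2(D(y,Kt))}$.
\end{lemma}

\begin{proof}
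Let $Z=Z(y,t)$ and $\beta=\fint_Zp$. Theorem \ref{thm-A1} and Poincar\'e's inequality provide $z\in W^{1,2}_0(Z;\C^d)$ with
$\dv(z)=\overline{p-\beta}$ in $Z$ and $\|\nabla z\|_{L^2}+t^{-1}\|z\|_{L^2}\le C\|p-\beta\|_{L^2(Z)}$.
Inserting $z$ in \eqref{weak}, we find $\|p-\beta\|_{L^2(Z)}\le C\|E\|_{L^2(Z)}$.
\end{proof}

\begin{thm}\label{thm-P}
Let $\Omega$ be a bounded Lipschitz domain and $F\in L^2_\sigma(\Omega)$. If $t\le r\le r_1$, then
$$
[p]_{2,r}\le C(r/t)^{1/2}\|E\|_{2,r}.
$$
\end{thm}

\begin{proof}
Fix $x_0\in\Omega$. By duality, applied to the real and imaginary parts of $p$, it is enough to prove
\begin{equation}\label{P-1}
\Big|\int_\Omega pg\Big|\le C(r/t)^{1/2}\,r^{d/2}\|E\|_{2,r}
\end{equation}
for every real $g$ satisfying \eqref{g}. Let $\phi$, $\rho$ and $a$ be as in Section \ref{section-N}.

\medskip

Step 1. Reduction to the boundary layer.

Let $\{y_j\}$ be a maximal $t$-separated subset of $\partial\Omega$. The balls $B(y_j,2t)$ cover $\Omega_t$, and the balls $B(y_j,Kt)$ have bounded overlap.
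Choose $\chi_j\in C_0^\infty(B(y_j,3t))$ with $0\le\chi_j\le1$ and $|\nabla\chi_j|\le C/t$, such that $\chi=\sum_j\chi_j$ equals $1$ on $\Omega_t$.
Our test function is
$$
z=(1-\chi)\nabla\phi.
$$
It lies in $W^{1,2}_0(\Omega;\R^d)$, since $\phi\in W^{2,2}_{\loc}(\Omega)$. We compute the three terms of \eqref{weak}. First,
$$
\dv(z)=g-\sum_jg_j,\qquad\text{where }\ g_j=\chi_jg+\nabla\chi_j\cdot\nabla\phi,
$$
and $\int_\Omega g_j=0$ by \eqref{NP} with $\xi=\chi_j$.
Second, $\dv(u)=0$ implies $\int_\Omega\partial_ku_i\,\partial_iz_k=0$, and so
$$
\int_\Omega\partial_ku_i\,\partial_kz_i=\int_\Omega\partial_ku_i\,(\partial_kz_i-\partial_iz_k)
=\int_\Omega\partial_ku_i\,(\partial_i\chi\,\partial_k\phi-\partial_k\chi\,\partial_i\phi).
$$
Third, $\lambda u-F$ belongs to $L^2_\sigma(\Omega)$ and is thus orthogonal to $\nabla\phi$.
For arbitrary constants $\beta_j$, \eqref{weak} now reads
\begin{equation}\label{P-2}
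\begin{aligned}
\int_\Omega pg={}&\int_\Omega\partial_ku_i\,(\partial_i\chi\,\partial_k\phi-\partial_k\chi\,\partial_i\phi)\\
&+\int_\Omega\chi\,(F-\lambda u)\cdot\nabla\phi+\sum_j\int_\Omega(p-\beta_j)\,g_j.
\end{aligned}
\end{equation}

\medskip

Step 2. Summation along the layer.

Let $G=|g|+t^{-1}|\nabla\phi|$. The first two integrands on the right of \eqref{P-2} are at most $CEG$ in modulus
and vanish outside $\bigcup_jD(y_j,3t)$. Also $|g_j|\le CG$, and $g_j$ vanishes outside $D(y_j,3t)$.
Taking $\beta_j$ from Lemma \ref{lemma-P1}, we obtain
\begin{equation}\label{P-3}
\begin{aligned}
\Big|\int_\Omega pg\Big|
&\le C\sum_j\|E\|_{L^2(D(y_j,Kt))}\|G\|_{L^2(D(y_j,3t))}\\
&\le C\Big(\int_{\Omega_{Kr}}\rho^{-a}E^2\Big)^{1/2}\Big(\int_{\Omega_{3t}}\rho^{a}G^2\Big)^{1/2}.
\end{aligned}
\end{equation}
The second line uses $t\le r$, the bounded overlap, and the comparability of $\rho$ with $\rho(y_j)$ on $B(y_j,Kt)$.
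By \eqref{g} and Lemma \ref{lemma-N2},
$$
\int_{\Omega_{3t}}\rho^{a}G^2\le C(1+r/t)\le Cr/t.
$$
Since $\partial\Omega$ is a compact Lipschitz hypersurface, the set $\Omega_{Kr}\cap\{\rho\le k\}$, $k\ge1$, is covered by $Ck^{d-1}$ balls
of radius $r$ with centers in $\Omega$. Indeed, it lies in $B(x_0,kr)$ if $kr\le r_0$, while all of $\Omega_{Kr}$ is covered by $Cr^{1-d}$ such balls.
As $a>d-1$,
$$
\int_{\Omega_{Kr}}\rho^{-a}E^2\le C\sum_{\ell=0}^\infty2^{-\ell a}\,2^{\ell(d-1)}\,r^d\|E\|_{2,r}^2\le Cr^d\|E\|^2_{2,r}.
$$
Substituting the last two bounds in \eqref{P-3} gives \eqref{P-1}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Proofs of Theorems \ref{main-1} and \ref{main-2}}\label{section-M1}

\begin{proof}[Proof of Theorem \ref{main-2}]
Suppose that $N\ge1$ and $r=Nt\le r_1$. By Lemma \ref{lemma-V1} and Theorem \ref{thm-P},
$$
\|E\|_{2,r}\le Ct\|F\|_{2,r}+C_0N^{-1/2}\|E\|_{2,r},
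$$
where $C_0\ge1$ depends only on $d$, $\theta$ and $\Omega$. Fix $N=4C_0^2$. The last term is finite and can be absorbed.
Using Theorem \ref{thm-P} once more, we get
$$
\|E\|_{2,r}+[p]_{2,r}\le Ct\|F\|_{2,r}.
$$
By \eqref{scales}, this proves \eqref{est-2} when $t\le r_1/N$.

If $r_1/N<t\le1$, then $|\lambda|\le C$, and $\|\cdot\|_{2,t}$ is uniformly equivalent to the norm of $L^2(\Omega)$.
Taking $z=\overline u$ in \eqref{weak} and using Poincar\'e's inequality gives $\|u\|_{W^{1,2}(\Omega)}\le C\|F\|_{L^2(\Omega)}$.
The proof of Lemma \ref{lemma-P1}, with $\Omega$ in place of $Z$, then gives $\|p-\fint_\Omega p\|_{L^2(\Omega)}\le C\|F\|_{L^2(\Omega)}$.
So \eqref{est-2} holds in this range too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-1}]
We have $F\in L^2_\sigma(\Omega)$ and $\|F\|_{2,t}\le C\|F\|_{L^\infty(\Omega)}$. Theorem \ref{main-2} and Lemma \ref{lemma-V2} show that
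$\|u\|_{L^\infty(\Omega)}\le Ct^2\|F\|_{L^\infty(\Omega)}$, which is \eqref{est-0}.
If $\Omega$ is $C^{1,\alpha}$, Theorem \ref{thm-A4} with $r=t$ and $f=F-\lambda u$ yields
$$
\|\nabla u\|_{L^\infty(\Omega)}\le C\big\{t^{-1}\|u\|_{L^\infty(\Omega)}+t\|F-\lambda u\|_{L^\infty(\Omega)}\big\}\le Ct\|F\|_{L^\infty(\Omega)},
$$
which is \eqref{est-1}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Proof of Theorem \ref{main-3}}\label{section-M2}

Now let $\Omega$ be an exterior domain, with $\R^d\setminus\Omega\subset B(0,R-3)$.
Fix $\varphi\in C_0^\infty(B(0,2))$ with $0\le\varphi\le1$ and $\varphi=1$ on $B(0,1)$, and let $\varphi_k(x)=\varphi(x/k)$ for $k\ge R$.
When $F$ is solenoidal, the pressure is harmonic. For a harmonic function $p$ in $\Omega$, expansion in spherical harmonics shows that
three conditions are equivalent:
\begin{itemize}
\item[(i)] $p$ has a finite limit at infinity;
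\item[(ii)] $\nabla p\in L^2(\{|x|>R\})$;
\item[(iii)] the expansion contains no harmonic polynomial of positive degree and, if $d=2$, no multiple of $\log|x|$.
\end{itemize}

\medskip

Step 1. Data with bounded support.

Let $F\in L^\infty_\sigma(\Omega)$ have bounded support. The Lax--Milgram theorem gives a solution $u$ in
$V=\{v\in W^{1,2}_0(\Omega;\C^d):\dv(v)=0\}$, with a pressure $p\in L^2_{\loc}(\overline\Omega)$.
Sections \ref{section-V}--\ref{section-P} apply after three adjustments.

(a) In Section \ref{section-N}, replace $W^{1,2}(\Omega)$ by $\{\xi\in L^2_{\loc}(\overline\Omega):\nabla\xi\in L^2(\Omega)\}$.
Extending such a $\xi$ to $\R^d$, one sees that $\nabla\xi$ is an $L^2$ limit of gradients of $C_0^\infty(\R^d)$ functions.
So $\lambda u-F$ is still orthogonal to $\nabla\phi$.

(b) Identity \eqref{weak} holds if $z\in V$ or if $z$ has bounded support. By Theorem \ref{thm-A1}, every $z\in W^{1,2}_0(\Omega;\C^d)$ whose
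divergence has bounded support and integral zero is a sum of two such fields. This covers $z=(1-\chi)\nabla\phi$,
which is in $W^{1,2}_0$ by the interior $W^{2,2}$ estimate, summed over balls of radius $t/2$.

(c) In Lemma \ref{lemma-V2}, apply Theorem \ref{thm-A3} in $B(x_0,1)$ if this ball lies in $\Omega$, and in $\Omega\cap B(0,R)$ otherwise.

The first part of the proof of Theorem \ref{main-2} and Lemma \ref{lemma-V2} now give \eqref{est-2} and \eqref{est-0}
for $|\lambda|>\lambda_0=(N/r_1)^2$.

\medskip

Step 2. Existence for general data.

Let $F\in L^\infty_\sigma(\Omega)$. The function $F\cdot\nabla\varphi_k$ has integral zero. By Theorem \ref{thm-A1} it is the divergence of some
$b_k\in W^{1,2d}_0(\{k<|x|<2k\};\C^d)$, and $\|b_k\|_{L^\infty}\le C\|F\|_{L^\infty}$ by Morrey's inequality and scaling.
The fields $F_k=\varphi_kF-b_k$ are bounded in $L^\infty_\sigma(\Omega)$, have bounded support, and equal $F$ for $|x|<k$.
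Let $(u_k,p_k)$ be the solutions from Step 1, with $p_k$ of mean zero on $\Omega\cap B(0,R)$.
By \eqref{est-2}, a subsequence converges weakly in $W^{1,2}_{\loc}(\overline\Omega)\times L^2_{\loc}(\overline\Omega)$.
The limit $(u,p)$ solves \eqref{eq-0} and inherits \eqref{est-0}. In a $C^{1,\alpha}$ domain, \eqref{est-1} follows from Theorem \ref{thm-A4} as before.

For $|x|>R$, the harmonic field $\nabla p_k=F_k-\lambda u_k+\Delta u_k$ equals its convolution with a radial mollifier supported in $B(0,1)$.
Since $F_k,u_k\in L^2(\Omega)$, each $p_k$ satisfies (ii). The harmonic functions $p_k$ converge locally uniformly, and (iii) passes to such limits.
Hence $p$ satisfies (i).

\medskip

Step 3. Uniqueness.

Let $(u,p)$ be a solution in the stated class with $F=0$, normalized so that $p\to0$ at infinity.
By (ii), the bounded field $v=(1-\varphi_R)u$ satisfies $(\lambda-\Delta)v\in L^2(\R^d)$. The Fourier transform shows that $v\in W^{2,2}(\R^d)$,
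and thus $u\in W^{1,2}_0(\Omega;\C^d)$. By (iii), $p=O(|x|^{2-d})$ if $d\ge3$ and $p=O(|x|^{-1})$ if $d=2$, so $p/|x|\in L^2(\{|x|>R\})$.
Use \eqref{V1-1} with the cut-off $\varphi_k$ and $\beta=0$, and let $k\to\infty$. We obtain $\int_\Omega(|\nabla u|^2+\lambda|u|^2)=0$.
Therefore $u=0$ and $p=0$. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\appendix

\section{Classical results for stationary problems}

Theorem \ref{main-2} uses only the first two results below. The other two serve to pass from it to Theorem \ref{main-1}.

\begin{thm}[Bogovski\u{\i}]\label{thm-A1}
Let $U$ be a bounded Lipschitz domain and $1<s<\infty$. Every $g\in L^s(U)$ with $\int_Ug=0$ is the divergence of some
$z\in W^{1,s}_0(U;\C^d)$ with $\|\nabla z\|_{L^s(U)}\le C(s,U)\|g\|_{L^s(U)}$.
If $U$ is star-shaped with respect to a ball of radius $r$, the constant depends only on $d$, $s$ and an upper bound for $\text{\rm diam}(U)/r$.
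\end{thm}

\begin{proof}
See \cite[Lemma III.3.1 and Theorem III.3.1]{Galdi}.
\end{proof}

\begin{thm}[De Giorgi--Nash]\label{thm-A2}
Let $\Omega$ satisfy \eqref{coord}. There are $\gamma,c_0\in(0,1)$ and $C$, depending only on $d$ and $M$, with the following property.
Let $x_0\in\Omega$ and $R\le r_0$, and let $w\in W^{1,2}(D(x_0,R);\R)$ satisfy $\int_\Omega\nabla w\cdot\nabla\xi=0$ for all $\xi\in C_0^\infty(B(x_0,R))$. Then
$$
\osc_{D(x_0,r)}w\le C\Big(\frac rR\Big)^\gamma R^{1-\frac d2}\|\nabla w\|_{L^2(D(x_0,R))}\qquad\text{for }0<r\le c_0R.
$$
\end{thm}

\begin{proof}
If $B(x_0,R)\subset\Omega$, then $w$ is harmonic in this ball. Otherwise the ball lies in a chart \eqref{coord}.
Flatten the boundary by the bi-Lipschitz map $x\mapsto(x',x_d-\psi(x'))$ and reflect $w$ evenly.
The result solves a uniformly elliptic equation in divergence form, with bounded measurable coefficients, in a ball of radius $cR$ about the image of $x_0$.
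In both cases the interior H\"older estimate \cite[Theorem 8.24]{GT} and Poincar\'e's inequality give the assertion.
\end{proof}

\begin{thm}\label{thm-A3}
Let $\Omega$ be as in Theorem \ref{main-1}. There is $q>d$ such that the following holds for $2<s\le q$.
If $f\in W^{-1,s}(\Omega;\C^d)$, $g\in L^s(\Omega;\C)$, and $(v,\pi)\in W^{1,2}_0(\Omega;\C^d)\times L^2(\Omega;\C)$ solves
\begin{equation}\label{stat}
-\Delta v+\nabla\pi=f,\qquad\dv(v)=g
\end{equation}
in $\Omega$, then
$$
\|\nabla v\|_{L^s(\Omega)}+\Big\|\pi-\fint_\Omega\pi\Big\|_{L^s(\Omega)}\le C(s,\Omega)\big\{\|f\|_{W^{-1,s}(\Omega)}+\|g\|_{L^s(\Omega)}\big\}.
$$
\end{thm}

\begin{proof}
Solvability in $W^{1,s}_0\times L^s$ with this bound is proved in \cite{GSS} for $C^1$ domains and all $1<s<\infty$.
For Lipschitz domains it holds in a range containing $2\le s<3+\varepsilon$; see \cite{BS} for $d=3$ and \cite{MW} for $d=2,3$.
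By uniqueness in $W^{1,2}_0$, that solution is $(v,\pi)$, up to a constant in $\pi$.
\end{proof}

\begin{thm}\label{thm-A4}
Let $\Omega$ have a compact $C^{1,\alpha}$ boundary, and let $x_0\in\Omega$ and $0<r\le1$. Suppose that $(v,\pi)\in W^{1,2}\times L^2$ solves \eqref{stat}
in $D(x_0,r)$ with $g=0$, and that $v=0$ on $B(x_0,r)\cap\partial\Omega$. Then
$$
\|\nabla v\|_{L^\infty(D(x_0,r/2))}\le C(\Omega)\big\{r^{-1}\|v\|_{L^\infty(D(x_0,r))}+r\|f\|_{L^\infty(D(x_0,r))}\big\}.
$$
\end{thm}

\begin{proof}
This is contained in the interior and boundary Schauder estimates of \cite{GM}; see also \cite{CD}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AG-2013}
K. Abe and Y. Giga, \emph{Analyticity of the Stokes semigroup in spaces of bounded functions}, Acta Math. \textbf{211} (2013), 1--46.

\bibitem{AG-2014}
K. Abe and Y. Giga, \emph{The $L^\infty$-Stokes semigroup in exterior domains}, J. Evol. Equ. \textbf{14} (2014), 1--28.

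\bibitem{AGH-2015}
K. Abe, Y. Giga, and M. Hieber, \emph{Stokes resolvent estimates in spaces of bounded functions}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{48} (2015), 537--559.

\bibitem{BG}
D. Breit and A. Gaudin, \emph{Optimal regularity results for the Stokes--Dirichlet problem}, arXiv:2511.19091.

\bibitem{BS}
R. M. Brown and Z. Shen, \emph{Estimates for the Stokes operator in Lipschitz domains}, Indiana Univ. Math. J. \textbf{44} (1995), 1183--1206.

\bibitem{CD}
J. Choi and H. Dong, \emph{Gradient estimates for Stokes systems in domains}, Dyn. Partial Differ. Equ. \textbf{16} (2019), 1--24.

\bibitem{Deuring}
P. Deuring, \emph{The Stokes resolvent in 3D domains with conical boundary points: nonregularity in $L^p$-spaces}, Adv. Differential Equations \textbf{6} (2001), 175--228.

\bibitem{FKV}
E. B. Fabes, C. E. Kenig, and G. C. Verchota, \emph{The Dirichlet problem for the Stokes system on Lipschitz domains}, Duke Math. J. \textbf{57} (1988), 769--793.

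\bibitem{Galdi}
G. P. Galdi, \emph{An Introduction to the Mathematical Theory of the Navier--Stokes Equations: Steady-State Problems}, 2nd ed., Springer, 2011.

\bibitem{GSS}
G. P. Galdi, C. G. Simader, and H. Sohr, \emph{On the Stokes problem in Lipschitz domains}, Ann. Mat. Pura Appl. (4) \textbf{167} (1994), 147--163.

\bibitem{GS-C1}
J. Geng and Z. Shen, \emph{Resolvent estimates for the Stokes operator in bounded and exterior $C^1$ domains}, Math. Ann. \textbf{391} (2025), 1467--1503.

\bibitem{GS}
J. Geng and Z. Shen, \emph{Resolvent estimates in $L^\infty$ for the Stokes operator in nonsmooth domains}, Invent. Math. (2026), doi:10.1007/s00222-025-01383-4; arXiv:2408.03844.

\bibitem{GM}
M. Giaquinta and G. Modica, \emph{Non linear systems of the type of the stationary Navier--Stokes system}, J. Reine Angew. Math. \textbf{330} (1982), 173--214.

\bibitem{GT}
D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

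\bibitem{Kato}
T. Kato, \emph{Remarks on zero viscosity limit for nonstationary Navier--Stokes flows with boundary}, Seminar on Nonlinear Partial Differential Equations, Springer, 1984, pp.~85--98.

\bibitem{LR}
P. G. Lemari\'e-Rieusset, \emph{Recent Developments in the Navier--Stokes Problem}, Chapman \& Hall/CRC, 2002.

\bibitem{MMP}
Y. Maekawa, H. Miura, and C. Prange, \emph{Estimates for the Navier--Stokes equations in the half-space for nonlocalized data}, Anal. PDE \textbf{13} (2020), 945--1010.

\bibitem{MW}
M. Mitrea and M. Wright, \emph{Boundary value problems for the Stokes system in arbitrary Lipschitz domains}, Ast\'erisque \textbf{344} (2012).

\bibitem{Savare}
G. Savar\'e, \emph{Regularity results for elliptic equations in Lipschitz domains}, J. Funct. Anal. \textbf{152} (1998), 176--201.

\bibitem{Shen-2012}
Z. Shen, \emph{Resolvent estimates in $L^p$ for the Stokes operator in Lipschitz domains}, Arch. Ration. Mech. Anal. \textbf{205} (2012), 395--424.

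\bibitem{Shen-2026}
Z. Shen, \emph{Resolvent estimates for the Stokes operator in a three-dimensional Lipschitz domain}, arXiv:2609.02552.

\bibitem{Tolksdorf}
P. Tolksdorf, \emph{A non-local approach to the generalized Stokes operator with bounded measurable coefficients}, arXiv:2011.13771.

\end{thebibliography}

\end{document}
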